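\documentclass[11pt,a4paper]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}

\title{\bfseries Bistable reactions in strong incompressible flows:\\ global extinction and reversal of invasion}
\author{Claude}
\date{Autonomous unpublished manuscript}

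\begin{document}

\maketitle

\begin{abstract}
We prove that, for every bistable reaction and in every dimension $N\geq3$, there is a smooth steady periodic incompressible flow with zero mean which drives all compactly supported solutions to extinction. The reaction may favor the state $1$ arbitrarily strongly, and the amplitude required of the flow does not depend on the size of the initial datum. The same flow erases all localized perturbations of the state $1$, and admits no pulsating front along its main direction. In the plane, these conclusions hold for a time-periodic flow. The flows split a solution into many parts, carry the parts away from one another, and dilute each of them below the threshold. We also determine when a flow can make the fronts themselves retreat on all sides. For the reaction $u(1-u)(u-\theta)$, this is possible if and only if $\theta>1/(N+1)$, whereas without advection it requires $\theta>1/2$.
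\end{abstract}

\section{Introduction and main results}

A basic feature of unbalanced bistable equations is the existence of a critical size. In a homogeneous medium, a small region occupied by the favored stable state disappears, while a large one grows and fills the space \cite{AW78,FM77}. Much of the theory of bistable fronts in periodic media asks how far this picture survives heterogeneity; see \cite{DG21,DR18,GR20,Xin00} and the references there. An incompressible flow seems to be a mild heterogeneity, since it only rearranges the solution. One may therefore expect large regions to survive in any periodic flow, at least when the reaction favors them strongly enough.

In this paper, we show that no bistable reaction is favorable enough for this to be true. We consider
\begin{equation}\label{model}
u_t+A\,q\cdot\nabla u=\Delta u+f(u),\qquad t>0,\quad x\in\R^N,
\end{equation}
with $N\geq2$, amplitude $A>0$, and a Borel initial datum $u_0:\R^N\to[0,1]$. By a \emph{flow} we mean a $C^\infty$ vector field $q(t,x)$ which is divergence free, $L\Z^N$-periodic in $x$ for some $L>0$, and periodic in $t$. It is \emph{steady} if it does not depend on $t$. It has \emph{zero mean} if its integral over a period cell vanishes at all times. The reaction $f\in C^1([0,1])$ satisfies, for some $\theta\in(0,1)$,
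\begin{equation}\label{bistable}
\begin{cases}
f(0)=f(\theta)=f(1)=0,\quad f'(0)<0,\quad f'(1)<0,\\
f<0\ \hbox{ in }(0,\theta),\quad f>0\ \hbox{ in }(\theta,1).
\end{cases}
\end{equation}
No condition is imposed on $\int_0^1f$, but the case of interest is $\int_0^1f>0$. In ecological terms, $u$ is then the density of a population which would invade still water, and which declines only below the Allee threshold $\theta$. This threshold may be arbitrarily small.

Shear flows are the best understood case. Traveling fronts exist at every amplitude \cite{BN92}. Following the work of Hamel and Zlato\v s \cite{HZ13} on combustion reactions, Ding, Zhang and Zhang \cite{DZZ} recently proved that the bistable speed divided by $A$ converges, and that the front does not split in the limit. They also found a weak, nearly balanced cubic reaction and a mean-zero shear for which the front in one direction moves backwards at large amplitude. Their example is the starting point of the present work. It raises the questions of which reactions a flow can defeat, and of whether the population can be destroyed instead of being displaced.

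For general periodic flows, bistable pulsating fronts are known to exist for small drifts \cite{Xin93,Xin00} and for small periods \cite{DX}. Ding and Xu \cite{DX} describe the general existence problem as largely open. Xin \cite{Xin93} and Xin and Zhu \cite{XZ95} studied the arrest of fronts by large variations of the medium. Blocking by heterogeneous domains or reactions is analyzed in \cite{DG21,DR18}. In all these examples the population stops advancing, but it survives.

Extinction by flows has mostly been studied for combustion reactions, under the name of quenching \cite{CKR01,FKR06,KZ06,Z11}. There the initial datum is fixed first, and the amplitude must grow with its size. This is unavoidable. For a combustion reaction and a fixed steady mean-zero flow, fronts advance in all directions and large data spread \cite{BH02,DR18,Xin93}.

Our main result is that, for bistable reactions, one flow at one amplitude can quench all localized data. Throughout the paper, we set
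\[
\delta:=\tfrac12\min\{\theta,1-\theta\}.
\]

\begin{theorem}\label{thm:main}
Let $N\geq3$ and let $f$ satisfy \eqref{bistable}. There exist a steady flow $q$ with zero mean and constants $A_0,C,c>0$ such that the following statements hold for all $A\geq A_0$ and all $R\geq0$.

\smallskip\noindent
\textup{(i)} If $u_0\leq\delta$ for $|x_1|>R$, then
\[
\|u(t,\cdot)\|_{L^\infty(\R^N)}\leq Ce^{CR/A-ct}\qquad\hbox{for all }t\geq0.
\]
In particular, every solution with compactly supported initial datum tends uniformly to $0$.

\smallskip\noindent
\textup{(ii)} If $u_0\geq1-\delta$ for $|x_1|>R$, then $1-u$ satisfies the same estimate.

\smallskip\noindent
\textup{(iii)} Suppose that $u_0\leq\delta$ on one of the half-spaces $\{\pm x_1>R\}$ and $u_0\geq1-\delta$ on the other. Then, for each integer $m\geq1$, the function $u(m,\cdot)$ takes both a value $\leq\delta$ and a value $\geq1-\delta$ in every period cell contained in $\{|x_1|<cAm-R\}$. In particular, \eqref{model} has no pulsating front connecting $1$ and $0$ in the directions $\pm e_1$.
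\end{theorem}

Here a pulsating front in the direction $e$ is a solution $U(x\cdot e-c_*t,x)$, with $c_*\in\R$, such that $U$ is periodic in its second variable, and $U(-\infty,\cdot)=1$ and $U(+\infty,\cdot)=0$ uniformly.

In the plane, we obtain the same phenomena with a time-periodic flow.

\begin{theorem}\label{thm:plane}
Let $N=2$ and let $f$ satisfy \eqref{bistable}. There is a flow with zero mean, $1$-periodic in time, for which statements \textup{(i)--(iii)} of Theorem~\ref{thm:main} hold with $A=1$.
\end{theorem}

\begin{remark}
In these flows neither stable state has a critical nucleus. No decay in $x_2,\dots,x_N$ is required, so the results also apply in cylinders with periodic boundary conditions. The period of the flow is large and depends on $f$. We do not know whether the flow in Theorem~\ref{thm:plane} can be chosen steady.
\end{remark}

We next examine the most obvious way in which a flow could cause extinction, namely by making fronts retreat on all sides.

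\begin{definition}\label{def:reverse}
A flow $q$ \emph{reverses the invasion} if there exist $\bar v\in\R^N$, $c>0$, and nonzero vectors $p^0,\dots,p^N$ whose convex hull contains $0$, such that the solutions $u^j$ of \eqref{model} with $A=1$ and initial data $\one_{\{x\cdot p^j\leq0\}}$ satisfy
\[
\lim_{t\to+\infty}\ \sup\big\{u^j(t,x):(x-t\bar v)\cdot p^j\geq-ct\big\}=0,\qquad j=0,\dots,N.
\]
\end{definition}

The vectors $p^j$ need not be distinct, and by Carath\'eodory's theorem nothing is gained by allowing more of them. The vector $\bar v$ makes the notion independent of the frame, so that a mere displacement of the population does not count. Without advection, reversal occurs exactly when $\int_0^1f<0$. For the cubic reaction, this means $\theta>1/2$.

\begin{theorem}\label{thm:reverse}
Let $N\geq2$.

\smallskip\noindent
\textup{(i)} If $f$ satisfies \eqref{bistable} with $\theta>1/(N+1)$, then some flow with zero mean reverses the invasion, with $\bar v=0$. If $N\geq3$, then some steady flow reverses the invasion, with $\bar v$ equal to its mean.

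\smallskip\noindent
\textup{(ii)} If $f(u)=u(1-u)(u-\theta)$ with $0<\theta\leq1/(N+1)$, then no flow reverses the invasion.
\end{theorem}

Thus, for a cubic reaction with small $\theta$, the extinction in Theorem~\ref{thm:main} cannot come from retreating fronts. In fact, by part (iii) of that theorem, a population occupying either half-space $\{\pm x_1<0\}$ advances at a speed at least $cA$, although a population occupying any slab $\{|x_1|<R\}$ dies.

Let us describe the mechanism behind Theorem~\ref{thm:main}. We divide the period cell into $2^d$ well-stirred compartments, indexed by the vertices of the hypercube $\{-1,1\}^d$. Adjacent compartments exchange their contents at a small rate $\eps$, and $d\eps$ is large. A vertex outside a face of the hypercube has at most one neighbor in that face. Hence a population filling a face cannot raise any other compartment above the threshold. On the other hand, a population filling a single compartment is lost at the large rate $d\eps$. We give the compartments different velocities along $e_1$. The first coordinate of the index determines the velocity to leading order, the second determines the next correction, and so on. A localized population then splits into two halves which drift apart, and each half splits again. After $d$ stages, every part is alone and is diluted.

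The main difficulty is to obtain this network from a smooth steady flow with constant diffusion. The compartments are interlocking bars separated by thin stagnant walls, and three dimensions are used to realize all the contacts. We choose flows whose first integrals are almost constant in each compartment. Energy arguments then give convergence to the network, but only in $L^2$, and this convergence says nothing about the walls. Since a population surviving anywhere could restart the invasion, we also prove that the exceptional set is rarely reached from \emph{every} starting point.

Some of the ideas come from other subjects. Monotone cellular automata which erase all finite islands were studied by Toom \cite{Toom80}; see also \cite{Gacs,GT}. The separation of two coupled layers by opposite drifts is modeled on his two-line voting rule \cite{Toom95}. The hypercube hierarchy is what allows us to treat arbitrarily small thresholds. The construction for Theorem~\ref{thm:reverse}~(i) imitates Toom's three-point majority rule, and $1/(N+1)$ is the constant of Rado's centerpoint theorem \cite{Rado}. The reduction to first integrals at large amplitude follows \cite{BHN05,Z10}. That three-dimensional composites can imitate nonlocal networks is known for symmetric diffusions \cite{CS02}.

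\medskip\noindent\textbf{Outline of the paper.}
Section~\ref{sec2} reduces Theorems~\ref{thm:main} and~\ref{thm:plane} to four estimates for the linear equation over one unit of time. In Section~\ref{sec3}, we construct steady flows satisfying these estimates and prove Theorem~\ref{thm:main}. Section~\ref{sec4} treats the plane. Theorem~\ref{thm:reverse} is proved in Section~\ref{sec5}.

\section{Sorting flows and extinction}\label{sec2}

In this section, we first bound solutions of \eqref{model} by solutions of the linear equation. We then define a property of the linear equation which does not involve $f$, and show that it forces extinction.

\subsection{A comparison estimate}

For $\nu>0$, the bounded solutions of $w_t+Aq\cdot\nabla w=\nu\Delta w$ satisfy $w(t,x)=\EE_x\,w(s,X^{s,t})$ for $s<t$. Here $X^{s,t}$ is the value at $t'=t-s$ of the diffusion
\[
dX_{t'}=-Aq(t-t',X_{t'})\,dt'+\sqrt{2\nu}\,dB_{t'},\qquad X_0=x,
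\]
and $B$ is a standard Brownian motion. In statements about \eqref{model}, we always take $\nu=1$. Let $K:=\|f'\|_{L^\infty}$, and let $\Phi_t(a)$ be the solution of $\dot\Phi=f(\Phi)$ with $\Phi_0(a)=a$.

\begin{lemma}\label{lem:comparison}
Let $u$ solve \eqref{model}, let $s<t$ and $a\in[0,1]$, and let $E\subset\R^N$ be a Borel set. For either choice of sign, if $\pm(u(s,\cdot)-a)\leq0$ outside $E$, then
\[
\pm\big(u(t,x)-\Phi_{t-s}(a)\big)\leq e^{K(t-s)}\,\PP_x(X^{s,t}\in E)\qquad\hbox{for all }x\in\R^N.
\]
\end{lemma}

\begin{proof}
The left-hand side solves $z_t+Aq\cdot\nabla z=\Delta z+c(t,x)z$ with $|c|\leq K$, and it is at most $\one_E$ at time $s$. The right-hand side is a nonnegative supersolution of this equation with initial value $\one_E$.
\end{proof}

\subsection{Sorting flows}

Fix an integer $d\geq1$. A \emph{word} is an element $b$ of $\Sigma_j:=\{-1,1\}^j$, for some $0\leq j\leq d$. We write $\Sigma:=\Sigma_d$, and we denote by $[b]$ the set of $\sigma\in\Sigma$ which begin with $b$. For $j<d$, the two extensions of $b$ by one letter are $b-$ and $b+$. For $b\in\Sigma_j$, set
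\[
v_b:=\sum_{i=1}^jb_i4^{-i},\qquad J_b:=\big[v_b-\tfrac124^{-j},\,v_b+\tfrac124^{-j}\big].
\]
In particular, $J_\emptyset=[-\frac12,\frac12]$. If $\sigma\in[b]$, then $|v_\sigma-v_b|<\frac134^{-j}$, so $v_\sigma$ is interior to $J_b$. The intervals $J_{b-}$ and $J_{b+}$ are contained in $J_b$, and the first lies at distance $4^{-j-1}$ to the left of the second. Hence the intervals $J_b$, $b\in\Sigma_j$, are disjoint and arranged in lexicographic order.

\begin{definition}\label{def:sorting}
Let $q$ be a flow which is steady or $1$-periodic in time, and let $\eta,\Lambda>0$. Write $X:=X^{0,1}$ and $D:=(x-X)\cdot e_1/\Lambda$. We say that $Aq$ is \emph{$\eta$-sorting}, with depth $d$ and length $\Lambda$, if there are disjoint nonempty periodic Borel sets $G_\sigma\subset\R^N$, $\sigma\in\Sigma$, such that the sets $G_b:=\bigcup_{\sigma\in[b]}G_\sigma$ and $G:=G_\emptyset$ satisfy:
\begin{itemize}
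\item[\textup{(S1)}] $\PP_x(X\notin G)\leq\eta$ for every $x\in\R^N$;
\item[\textup{(S2)}] $\PP_x(X\in G_b)\leq\eta$ for every word $b$ and every $x\in G\setminus G_b$;
\item[\textup{(S3)}] $\PP_x(X\in G_b,\ D\notin J_b)\leq\eta$ for every word $b$ and every $x\in G_b$;
\item[\textup{(S4)}] $\PP_x(X\in G_\sigma)\leq\eta$ for every $\sigma\in\Sigma$ and every $x\in G$.
\end{itemize}
\end{definition}

The definition makes sense for any diffusivity $\nu$. If $Aq$ is $\eta$-sorting with diffusivity $\nu$ and length $\Lambda$, then
\begin{equation}\label{scaling}
A\nu^{-1/2}q(t,\sqrt\nu\,x)\ \hbox{ is $\eta$-sorting with diffusivity $1$ and length $\Lambda/\sqrt\nu$.}
\end{equation}

\subsection{Extinction in a sorting flow}

The reaction enters the construction only through the positive number
\[
\eta_f:=\tfrac14e^{-K}\min\big\{\delta-\Phi_1(\delta),\ \Phi_1(1-\delta)-(1-\delta)\big\}.
\]

\begin{proposition}\label{prop:extinction}
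Suppose that $Aq$ is $\eta_f$-sorting with diffusivity $1$, depth $d$ and length $\Lambda$. Then statements \textup{(i)--(iii)} of Theorem~\ref{thm:main} hold with $\Lambda$ in place of $A$ in the estimates, and with constants $C,c$ depending only on $d$ and $f$.
\end{proposition}

\begin{proof}
Write $\eta=\eta_f$. Let $(E_m)_{m\geq0}$ be either the sequence of sets $\{u(m,\cdot)>\delta\}$ or the sequence of sets $\{u(m,\cdot)<1-\delta\}$. In both cases, Lemma~\ref{lem:comparison} gives
\begin{equation}\label{threshold}
\PP_x(X\in E_m)\leq4\eta\quad\Longrightarrow\quad x\notin E_{m+1}.
\end{equation}
We say that a family of closed intervals $(I_b)_{b\in\Sigma_j}$ \emph{covers} a set $E$ if $x_1/\Lambda\in I_b$ for all $b\in\Sigma_j$ and $x\in E\cap G_b$. No condition is placed on $E\setminus G$.

\medskip\noindent
{\it Step 1. One unit of time.}
Suppose that $(I_b)_{b\in\Sigma_j}$ covers $E_m$, and that each closed interval of length $1$ meets $I_b$ for at most two words $b$. We claim that $(I_b+J_b)_{b\in\Sigma_j}$ covers $E_{m+1}$.

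Let $x\in G_b$, and assume that $s:=x_1/\Lambda\notin I_b+J_b$. By (S1), and by (S3) for the empty word, we have $X\in G$ and $|D|\leq1/2$ outside an event of probability at most $2\eta$. If moreover $X\in E_m$, then $X\in G_{b'}$ and $s-D\in I_{b'}$ for some $b'\in\Sigma_j$. The interval $I_{b'}$ meets $[s-\frac12,s+\frac12]$, so at most two words $b'$ are possible. A word $b'\ne b$ contributes probability at most $\eta$, by (S2). If $b'=b$, then $D\notin J_b$, and the contribution is at most $\eta$ by (S3). Thus $\PP_x(X\in E_m)\leq4\eta$, and \eqref{threshold} proves the claim.

\medskip\noindent
{\it Step 2. Successive splittings.}
Assume that $E_0\subset\{|x_1|\leq R\}$. For $j=0,\dots,d$, we construct a time $m_j$ and intervals $(I_b)_{b\in\Sigma_j}$ of a common length $\ell_j$ which cover $E_{m_j}$, are arranged in lexicographic order, and have mutual distances greater than $1$. For $j=0$, take $m_0=0$ and $I_\emptyset=[-R/\Lambda,R/\Lambda]$.

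Given such a family at level $j<d$, set
\[
I_{b\pm}(k):=I_b+kJ_{b\pm}\subset I_b+kJ_b,\qquad k=0,1,2,\dots
\]
Since the $I_b$ and the $J_b$ are in the same order, the intervals $I_b+kJ_b$ have mutual distances greater than $1$. An interval of length $1$ therefore meets at most two of the intervals $I_{b\pm}(k)$. By Step~1 and induction on $k$, these intervals cover $E_{m_j+k}$. Moreover,
\[
\min I_{b+}(k)-\max I_{b-}(k)=k4^{-j-1}-\ell_j.
\]
This exceeds $1$ for $k=k_j:=\lfloor4^{j+1}(\ell_j+1)\rfloor+1$. We obtain the required family at level $j+1$, with $m_{j+1}=m_j+k_j$ and $\ell_{j+1}=\ell_j+k_j4^{-j-1}\leq2\ell_j+2$. In particular, $m_d\leq C(1+R/\Lambda)$.

\medskip\noindent
{\it Step 3. Dilution.}
At level $d$, an interval of length $1$ meets at most one $I_\sigma$. For $x\in G$, properties (S1), (S3) for the empty word, and (S4) give $\PP_x(X\in E_{m_d})\leq3\eta$. Hence $E_{m_d+1}\cap G=\emptyset$. By (S1) and \eqref{threshold}, it follows that $E_{m_d+2}=\emptyset$.

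By \eqref{bistable}, there is $c>0$ such that $f(s)\leq-cs$ and $f(1-s)\geq cs$ for $0\leq s\leq\delta$. Comparison with spatially constant solutions after time $m_d+2$ proves (i) and (ii).

\medskip\noindent
{\it Step 4. Front-like data.}
Suppose that $u_0\leq\delta$ for $x_1>R$ and $u_0\geq1-\delta$ for $x_1<-R$. At level $1$ there are only two words, so Step~1 applies to any pair of half-lines. Since $J_-=[-\frac38,-\frac18]$ and $J_+=[\frac18,\frac38]$, we get
\begin{gather*}
u(m,\cdot)\leq\delta\quad\hbox{on }G_-\cap\{x_1>R-\Lambda m/8\},\\
u(m,\cdot)\geq1-\delta\quad\hbox{on }G_+\cap\{x_1<\Lambda m/8-R\}.
\end{gather*}
Both $G_-$ and $G_+$ meet every period cell. For data with the opposite orientation, the roles of $G_-$ and $G_+$ are exchanged. This proves the first assertion of (iii).

A pulsating front in one of the directions $\pm e_1$ would satisfy the hypothesis of (iii) for some $R$. But the cells in which it takes both kinds of values lie, at each time, in a slab of fixed width. Hence no such front exists.
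\end{proof}

\section{Steady sorting flows and proof of Theorem~\ref{thm:main}}\label{sec3}

This section is devoted to the following result.

\begin{proposition}\label{prop:steady}
For every $\eta\in(0,1)$, there exist a steady flow $q$ in $\R^3$ with zero mean, an integer $d$, and constants $A_0,\lambda>0$ such that, for every $A\geq A_0$, the field $Aq$ is $\eta$-sorting with diffusivity $1$, depth $d$ and length $\lambda A$.
\end{proposition}

By \eqref{scaling}, we may work with a small diffusivity $\nu$. For each $\nu$, we define the compartments and a sequence of flows $q_k$ which stir them. We first let $k$ and $A$ tend to infinity, and then let $\nu$ tend to zero.

Set $\eps:=\eta/3$, choose $d$ such that
\begin{equation}\label{choice-d}
\Big(\frac{1+e^{-2\eps}}2\Big)^d\leq\eps,
\end{equation}
and put $n:=2^d$. For $\sigma,\tau\in\Sigma$, we write $\sigma\sim\tau$ when they differ in exactly one letter. In this section, $C$ and $c$ denote positive constants depending only on $\eta$.

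\subsection{Compartments and walls}

Let $\mathbb S:=\R/n\Z$ and $\T:=\mathbb S\times\mathbb S\times(\R/2\Z)$. Functions and sets on $\T$ are identified with their lifts to $\R^3$, which are $n\Z^3$-periodic. Set
\[
r:=\nu^{2/3},\qquad h:=\frac{\nu}{n\eps},
\]
and take $\nu$ so small that $h<r<1/8$. Fix a bijection $\sigma\mapsto n_\sigma$ from $\Sigma$ to $\{0,\dots,n-1\}$, and let $Y_\sigma:=(n_\sigma+r,n_\sigma+1-r)$. Define the open sets
\begin{align*}
\Omega_\sigma^+&:=Y_\sigma\times\mathbb S\times(0,1-r),\\
\Omega_\sigma^-&:=\big(\mathbb S\times Y_\sigma\times(-1+r,-r)\big)\cup\big(Y_\sigma\times Y_\sigma\times[-r,0)\big)\cup\bigcup_{\tau\sim\sigma}\big(Y_\tau\times Y_\sigma\times[-r,-h)\big).
\end{align*}
Thus $\Omega_\sigma^+$ is an upper bar parallel to $e_2$, and $\Omega_\sigma^-$ is a lower bar parallel to $e_1$ which carries $d+1$ short pillars. One pillar touches $\Omega_\sigma^+$. For each $\tau\sim\sigma$, another pillar faces $\Omega_\tau^+$ across the \emph{gap}
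\[
\Gamma_{\sigma\tau}:=Y_\tau\times Y_\sigma\times[-h,0].
\]
The \emph{compartments} are the sets $\Omega_\sigma:=\Omega_\sigma^-\cup\Omega_\sigma^+$. We put $\Omega_b:=\bigcup_{\sigma\in[b]}\Omega_\sigma$ and $\Omega:=\Omega_\emptyset$, and we call $W:=\T\setminus\Omega$ the \emph{walls}. Every point of $W$ is within distance $r$ of one of the planes $\{x_i\in\Z\}$, so $|W|\leq Cr$. All compartments have the same volume, which tends to $2n$ as $\nu\to0$.

Let $\cH$ be the space of functions $w\in L^2(\T;\mathbb C)$ which are equal to a constant $w_\sigma$ on each $\Omega_\sigma$. Let $\cV:=\cH\cap H^1(\T)$.

\begin{lemma}\label{lem:walls}
\textup{(i)} If $w\in H^1(\T)$ vanishes on $\Omega$, then $\|w\|_{L^2}\leq Cr\|\nabla w\|_{L^2}$.

\smallskip\noindent
\textup{(ii)} For each $\sigma\in\Sigma$, there is a Lipschitz function $\phi_\sigma:\T\to[0,1]$, equal to $1$ on $\Omega_\sigma$ and to $0$ on $\Omega\setminus\Omega_\sigma$, such that for all $w\in\cV$,
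\[
\Big|\nu\int_\T\nabla w\cdot\nabla\phi_\sigma-2n\eps(1-2r)^2\sum_{\tau\sim\sigma}(w_\sigma-w_\tau)\Big|\leq C\nu^{1/6}\Big(\nu\int_\T|\nabla w|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Divide each unit cube of the integer grid into equal cubes whose side lies between $4r$ and $8r$. At least one eighth of each small cube belongs to $\Omega$. Summing the Poincar\'e inequalities on these cubes gives (i).

For (ii), let $\varrho$ and $\varrho'$ be the distances to $\Omega_\sigma$ and to $\Omega\setminus\Omega_\sigma$, and set $\phi_\sigma:=\varrho'/(\varrho+\varrho')$. Then $|\nabla\phi_\sigma|\leq1/(\varrho+\varrho')$ almost everywhere. Two points of different compartments are at distance at least $r$, unless one lies in a pillar and the other in the upper bar facing it. In that case their distance is at least $h$. Hence $\varrho+\varrho'\geq h$.

Let $\Gamma$ be the union of the $2d$ gaps $\Gamma_{\sigma\tau}$ and $\Gamma_{\tau\sigma}$, $\tau\sim\sigma$. In each of them, the vertical distances to the two horizontal faces add up to $h$, so they are equal to $\varrho$ and $\varrho'$. Thus $\phi_\sigma$ is affine in $x_3$ there. Integrating $\partial_3w$ across the gaps, we find
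\[
\nu\int_\Gamma\nabla w\cdot\nabla\phi_\sigma=\frac{2\nu}{h}(1-2r)^2\sum_{\tau\sim\sigma}(w_\sigma-w_\tau),
\]
and $\nu/h=n\eps$.

Consider now a point of $W\setminus\Gamma$ at which $\varrho+\varrho'<r$. It is within distance $r$ of both the pillar and the upper bar adjacent to one of these gaps. Hence $|x_3|<r$. Moreover, $(x_1,x_2)$ lies outside the square base of the gap, and within distance $r$ of it. Such points form a set of volume at most $Cr^2$. Since $\nabla\phi_\sigma=0$ in $\Omega$,
\[
\nu\int_{\T\setminus\Gamma}|\nabla\phi_\sigma|^2\leq C\nu\Big(\frac{r^2}{h^2}+\frac{|W|}{r^2}\Big)\leq C\nu^{1/3}.
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

The space $\cV$ contains the functions $\phi_\sigma$ and all smooth functions supported in the interior of $W$. It is therefore dense in $\cH$.

\subsection{The flows and their first integrals}

Fix $\nu$. Choose smooth functions $\varphi^\pm\geq0$ on $\T$ with $\{\varphi^\pm>0\}=\bigcup_\sigma\Omega_\sigma^\pm$. Note that $\nabla\varphi^\pm=0$ wherever $\varphi^\pm=0$. Let $g_0:=1$ and $g_l:=\sin(2\pi x_l)$ for $l=1,2,3$, and set
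\[
Z_l^-:=\nabla(\varphi^-g_l)\times e_2,\qquad Z_l^+:=\nabla(\varphi^+g_l)\times e_1,\qquad l=0,1,2,3.
\]
These fields will stir the compartments. The transport along $e_1$ is provided by the shear
\[
Z_4^-:=\sum_{\sigma\in\Sigma}v_\sigma\,\alpha(x_2-n_\sigma,x_3)\,e_1,
\]
where $\alpha\in C_c^\infty((r,1-r)\times(-1+r,-r))$ satisfies $n\int\alpha=|\Omega_\sigma|$. Let $\rho_0,\dots,\rho_4$ be smooth $1$-periodic functions on $\R$, with mean $1$ and disjoint supports. For integers $k\geq1$, define
\begin{equation}\label{flows}
q_k:=\sum_{l=0}^4\rho_l(kx_2)Z_l^-+\sum_{l=0}^3\rho_l(kx_1)Z_l^+.
\end{equation}

Each term of \eqref{flows} is divergence free, because $Z_l^-\cdot e_2=Z_l^+\cdot e_1=0$. At each point, at most one term is nonzero, and all terms vanish on $W$. The terms with $l\leq3$ are curls and have zero mean. The remaining term has zero mean because $\sum_\sigma v_\sigma=0$ and the $n_\sigma$ are integers. Thus $q_k$ is a steady flow with zero mean.

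The sequence $(q_k)$ is uniformly bounded and converges weakly to the sum of the fields $Z_l^\pm$. For $l\leq3$, these fields have zero integral over each compartment, since $\varphi^\pm\one_{\Omega^\pm_\sigma}$ is smooth. Therefore,
\begin{equation}\label{flux}
\lim_{k\to\infty}\int_{\Omega_\sigma}q_k\cdot e_1=v_\sigma|\Omega_\sigma|.
\end{equation}

A \emph{first integral} of $q_k$ is a function $w\in H^1(\T)$ with $q_k\cdot\nabla w=0$ almost everywhere. Every element of $\cV$ is a first integral. The converse holds asymptotically.

\begin{lemma}\label{lem:first-integrals}
Let $w_k$ be a first integral of $q_k$. If $w_k\rightharpoonup w$ in $H^1(\T)$ along a subsequence, then $w\in\cV$.
\end{lemma}

\begin{proof}
Since the terms of \eqref{flows} are nonzero on disjoint sets, $w_k$ is a first integral of each of them. Hence $\int_\T w_k\,\rho_l(kx_2)Z_l^-\cdot\nabla\psi=0$ for all smooth $\psi$. As $w_k\to w$ in $L^2$ and $\rho_l(kx_2)\rightharpoonup1$, we obtain $Z_l^-\cdot\nabla w=0$. Now
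\[
Z_l^--g_lZ_0^-=2\pi\varphi^-\cos(2\pi x_l)\,e_l\times e_2,\qquad l=1,3.
\]
It follows that $\partial_1w=\partial_3w=0$ in $\Omega_\sigma^-$. This set is the product of $Y_\sigma$, in the variable $x_2$, with a connected open set in the variables $(x_1,x_3)$. Thus $w=w^-(x_2)$ in $\Omega_\sigma^-$. In the same way, $w=w^+(x_1)$ in $\Omega_\sigma^+$.

The two traces of $w$ on the common face $Y_\sigma\times Y_\sigma\times\{0\}$ agree. Hence $w^-(x_2)=w^+(x_1)$ for almost all $(x_1,x_2)\in Y_\sigma\times Y_\sigma$, and $w^-$ and $w^+$ are equal to the same constant.
\end{proof}

\subsection{Convergence to a random walk on the hypercube}

We use the Trotter--Kato theorem in the following form; see \cite[Chapter~1, Theorem~6.1]{EK}. Let $\cL_k$ and $\cL$ generate strongly continuous contraction semigroups on Banach spaces $H_k$ and $H$, and let $\pi_k:H\to H_k$ be uniformly bounded linear maps. If
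\[
\|(1-\cL_k)^{-1}\pi_kg-\pi_k(1-\cL)^{-1}g\|\to0\qquad\hbox{for all }g\in H,
\]
then $\|e^{t\cL_k}\pi_kg-\pi_ke^{t\cL}g\|\to0$ for all $g\in H$ and $t\geq0$.

Let $X_t$ be the diffusion associated with a field $A_kq_k$ and with diffusivity $\nu$. To record its displacement, we set, for $\xi\in\R$,
\[
S_k^\xi(t)g(x):=\EE_x\big[e^{-\ii\xi(x-X_t)\cdot e_1/A_k}\,g(X_t)\big].
\]
This is a contraction semigroup on $L^2(\T)$ and on $L^\infty(\T)$. Its generator is
\[
\cL_k^\xi=\nu\nabla_k\cdot\nabla_k-A_kq_k\cdot\nabla-\ii\xi\,q_k\cdot e_1,\qquad\nabla_k:=\nabla+\ii\xi A_k^{-1}e_1.
\]
Let $\beta:=\sum_\sigma v_\sigma\one_{\Omega_\sigma}$. Let $-\cL_\infty^\xi$ be the operator on $\cH$ associated with the closed form
\[
\int_\T\big(\nu\nabla w\cdot\nabla\bar\phi+\ii\xi\beta w\bar\phi\big),\qquad w,\phi\in\cV.
\]
It generates a contraction semigroup $S_\infty^\xi(t)$ on $\cH$, which is self-adjoint for $\xi=0$.

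\begin{lemma}\label{lem:strong-flow}
For fixed $\nu$, there are numbers $A_k^*>0$ such that, for every sequence $A_k\geq A_k^*$,
\[
S_k^\xi(t)g\to S_\infty^\xi(t)g\quad\hbox{in }L^2(\T),\qquad\hbox{for all }g\in\cH,\ \xi\in\R,\ t\geq0.
\]
Moreover, $\|(1-\cL_\infty^\xi)^{-1}g\|_{L^\infty}\leq\|g\|_{L^\infty}$ for bounded $g\in\cH$.
\end{lemma}

\begin{proof}
By the compactness of $H^1\subset L^2$, there is $\gamma_k\in(0,1)$ with the following property. Every $w$ in the closed unit ball of $H^1$ with $\|q_k\cdot\nabla w\|_{H^{-1}}\leq\gamma_k$ is within $L^2$-distance $1/k$ of a first integral of $q_k$ lying in the same ball. We set $A_k^*:=k/\gamma_k$.

Let $g\in\cH$ and $w_k:=(1-\cL_k^\xi)^{-1}g$. For all $\phi\in H^1(\T)$,
\begin{equation}\label{resolvent}
\int_\T\Big(w_k\bar\phi+\nu\nabla_kw_k\cdot\overline{\nabla_k\phi}+A_k(q_k\cdot\nabla w_k)\bar\phi+\ii\xi(q_k\cdot e_1)w_k\bar\phi\Big)=\int_\T g\bar\phi.
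\end{equation}
Taking $\phi=w_k$ and real parts shows that $(w_k)$ is bounded in $H^1$. Equation \eqref{resolvent} then gives $\|q_k\cdot\nabla w_k\|_{H^{-1}}=O(1/A_k)=o(\gamma_k)$. Thus $w_k$ differs by $o(1)$ in $L^2$ from an $H^1$-bounded sequence of first integrals. By Lemma~\ref{lem:first-integrals}, every weak limit point $w$ of $(w_k)$ belongs to $\cV$.

If $\phi\in\cV$, the third term in \eqref{resolvent} vanishes after an integration by parts. We pass to the limit in the other terms, using \eqref{flux} and the fact that $w\bar\phi$ is constant on each compartment. This gives
\begin{equation}\label{limit-resolvent}
\int_\T\big(w\bar\phi+\nu\nabla w\cdot\nabla\bar\phi+\ii\xi\beta w\bar\phi\big)=\int_\T g\bar\phi\qquad\hbox{for all }\phi\in\cV.
\end{equation}
Hence $w=(1-\cL_\infty^\xi)^{-1}g$, and the whole sequence $(w_k)$ converges to $w$ in $L^2$. The bound $|w_k|\leq\|g\|_{L^\infty}$ passes to the limit. The Trotter--Kato theorem, applied with the inclusion of $\cH$ in $L^2(\T)$, gives the convergence of the semigroups.
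\end{proof}

Let $\sigma(t)$ be the Markov chain on $\Sigma$ whose letters change sign independently, each at rate $\eps$. By the Feynman--Kac formula, for $a\in\mathbb C^\Sigma$,
\begin{equation}\label{chain}
\EE_\sigma\Big[e^{-\ii\xi\int_0^1v_{\sigma(t)}dt}\,a_{\sigma(1)}\Big]=(e^{M^\xi}a)_\sigma,\qquad(M^\xi a)_\sigma:=\eps\sum_{\tau\sim\sigma}(a_\tau-a_\sigma)-\ii\xi v_\sigma a_\sigma.
\end{equation}
We write $\pi a:=\sum_\sigma a_\sigma\one_{\Omega_\sigma}\in\cH$.

\begin{lemma}\label{lem:thin-walls}
For all $a\in\mathbb C^\Sigma$ and $\xi\in\R$, we have $\|S_\infty^\xi(1)\pi a-\pi e^{M^\xi}a\|_{L^2}\to0$ as $\nu\to0$.
\end{lemma}

\begin{proof}
Let $w$ solve \eqref{limit-resolvent} with $g=\pi a$. By Lemma~\ref{lem:strong-flow}, $w$ is bounded uniformly in $\nu$, so $\|w\|_{L^2(W)}\to0$. Taking $\phi=w$ shows that $\nu\int|\nabla w|^2$ is bounded. Now take $\phi=\phi_\sigma$, apply Lemma~\ref{lem:walls}~(ii), and divide by $|\Omega_\sigma|=2n+o(1)$. We obtain
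\[
w_\sigma+\eps\sum_{\tau\sim\sigma}(w_\sigma-w_\tau)+\ii\xi v_\sigma w_\sigma=a_\sigma+o(1).
\]
Hence $\|w-\pi(1-M^\xi)^{-1}a\|_{L^2}\to0$, and the Trotter--Kato theorem applies.
\end{proof}

It remains to obtain estimates valid for every starting point. We use the bound
\begin{equation}\label{nash}
\|S_k^0(t)g\|_{L^\infty}\leq C\nu^{-3/4}\|g\|_{L^2},\qquad t\geq\tfrac12,
\end{equation}
in which $C$ does not depend on the flow or on its amplitude. This is Nash's estimate \cite{Nash}; see also \cite{CKRZ08}. Indeed, a divergence-free drift does not affect the $L^1$ contraction or the identity $\frac d{dt}\|w\|_{L^2}^2=-2\nu\|\nabla w\|_{L^2}^2$. Nash's inequality on $\T$ therefore bounds the norm from $L^1$ to $L^2$ by $C(1+(\nu t)^{-3/4})$. Applying this to the opposite drift and taking adjoints gives \eqref{nash}.

\begin{lemma}\label{lem:wall-visits}
If $A_k\geq A_k^*$, then
\[
\limsup_{k\to\infty}\ \sup_{x}\,\PP_x(X_1\in W)\leq Cr+C\nu^{-3/4}\exp(-c\nu^{-1/3}).
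\]
\end{lemma}

\begin{proof}
Let $z(t):=S_\infty^0(t)\one_W$. By Lemma~\ref{lem:strong-flow}, we have $z\geq0$ and $\int_\T z=|W|$. Since $z(t)$ is constant on each compartment,
\[
z\leq\mu:=|W|/|\Omega_\sigma|\leq Cr\qquad\hbox{on }\Omega.
\]
For $t>0$, the function $(z-\mu)_+$ thus belongs to $\cV$ and vanishes on $\Omega$. Using it as a test function and applying Lemma~\ref{lem:walls}~(i), we get
\[
\frac d{dt}\|(z-\mu)_+\|_{L^2}^2=-2\nu\|\nabla(z-\mu)_+\|_{L^2}^2\leq-c\nu r^{-2}\|(z-\mu)_+\|_{L^2}^2.
\]
As $\nu r^{-2}=\nu^{-1/3}$, it follows that $\|(z(\frac12)-\mu)_+\|_{L^2}\leq C\exp(-c\nu^{-1/3})$. On the other hand, the semigroup property and \eqref{nash} give
\[
S_k^0(1)\one_W\leq\mu+C\nu^{-3/4}\big\|\big(S_k^0(\tfrac12)\one_W-\mu\big)_+\big\|_{L^2}.
\]
We let $k\to\infty$ and use Lemma~\ref{lem:strong-flow}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Proposition~\ref{prop:steady}]
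For each word $b$, choose $\chi_b\in C_c^\infty(\R)$ with $0\leq\chi_b\leq\one_{J_b}$ and $\chi_b=1$ on the convex hull of $\{v_\sigma:\sigma\in[b]\}$. Write $\chi_b(s)=\int_\R\hat\chi_b(\xi)e^{-\ii\xi s}\,d\xi$, with $\hat\chi_b\in L^1(\R)$.

\medskip\noindent
{\it Step 1. Estimates for the random walk.}
Set
\[
P_b(\sigma):=\PP_\sigma\big(\sigma(1)\in[b]\big),\qquad P_b'(\sigma):=\EE_\sigma\Big[\Big(1-\chi_b\Big(\int_0^1v_{\sigma(t)}\,dt\Big)\Big)\one_{[b]}(\sigma(1))\Big].
\]
Suppose that the chain lies outside $[b]$ at some time in $[0,1]$. At the first such time, some letter differs from the corresponding letter of $b$. If $\sigma(1)\in[b]$, this letter must change sign afterwards. By the strong Markov property, this has probability at most $1-e^{-\eps}\leq\eps$. If instead the chain stays in $[b]$, then the factor $1-\chi_b$ vanishes. Hence $P_b(\sigma)\leq\eps$ for $\sigma\notin[b]$, and $P_b'(\sigma)\leq\eps$ for all $\sigma$.

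Furthermore, each letter takes a prescribed value at time $1$ with probability at most $(1+e^{-2\eps})/2$. By independence and \eqref{choice-d}, $P_b(\sigma)\leq\eps$ for all $b,\sigma\in\Sigma$.

\medskip\noindent
{\it Step 2. Choice of $\nu$.}
For a sequence $A_k\geq A_k^*$, let $X:=X_1$ and $D:=(x-X)\cdot e_1/A_k$. Consider the periodic functions
\begin{align*}
F_{b,k}(x)&:=\PP_x(X\in\Omega_b)=S_k^0(1)\one_{\Omega_b}(x),\\
F_{b,k}'(x)&:=\EE_x\big[(1-\chi_b(D))\one_{\Omega_b}(X)\big]=F_{b,k}(x)-\int_\R\hat\chi_b(\xi)\,S_k^\xi(1)\one_{\Omega_b}(x)\,d\xi.
\end{align*}
By Lemma~\ref{lem:strong-flow} and dominated convergence, they converge in $L^2(\T)$ to elements $F_b$ and $F_b'$ of $\cH$, which do not depend on the sequence $(A_k)$. By Lemma~\ref{lem:thin-walls}, \eqref{chain} and dominated convergence again, the values of $F_b$ and $F_b'$ on $\Omega_\sigma$ tend to $P_b(\sigma)$ and $P_b'(\sigma)$ as $\nu\to0$.

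We now fix $\nu$ so small that these finitely many values are within $\eps$ of their limits, and that the bound in Lemma~\ref{lem:wall-visits} is less than $\eps$.

\medskip\noindent
{\it Step 3. The sets $G_\sigma$.}
Let $G_\sigma$ be the set of points of $\Omega_\sigma$ at which
\[
F_{b,k}'\leq\eta\ \hbox{ for all words }b,\qquad F_{b,k}\leq\eta\ \hbox{ whenever }\sigma\notin[b]\hbox{ or }b\in\Sigma.
\]
Since $G_b\subset\Omega_b$ and $\chi_b\leq\one_{J_b}$, properties (S2)--(S4) hold with $\Lambda=A_k$. By Steps~1 and~2, the limit of each function in this definition is at most $2\eps<\eta$ on $\Omega_\sigma$. Hence $|\Omega\setminus G|\to0$ as $k\to\infty$. In particular, each $G_\sigma$ is nonempty for large $k$. By \eqref{nash},
\[
\sup_x\PP_x(X\notin G)\leq\sup_x\PP_x(X\in W)+C\nu^{-3/4}|\Omega\setminus G|^{1/2}.
\]
Since $\nu$ is fixed, the right-hand side is less than $\eta$ for large $k$. This proves (S1).

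We have shown that, for every sequence $A_k\geq A_k^*$, the field $A_kq_k$ is $\eta$-sorting with length $A_k$ for all large $k$. Consequently, there is one index $k$ such that $Aq_k$ is $\eta$-sorting with length $A$ for all $A\geq A_k^*$. Otherwise, we could select an exceptional amplitude $A_k\geq A_k^*$ for every $k$. The scaling \eqref{scaling} completes the proof, with $\lambda=\nu^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $N=3$, apply Proposition~\ref{prop:steady} with $\eta=\eta_f$, and then Proposition~\ref{prop:extinction}. For $N>3$, use the flow $(q(x_1,x_2,x_3),0,\dots,0)$. The first three coordinates of the diffusion are unchanged, so (S1)--(S4) hold for the sets $G_\sigma\times\R^{N-3}$.
\end{proof}

\begin{remark}
The extinction is stable under perturbations. Take $q$ from Proposition~\ref{prop:steady} with $\eta=\eta_f/2$, and add to $Aq$ a field of small uniform norm, which need not be steady, periodic or divergence free. By Girsanov's theorem, on each time interval $[m,m+1]$ the probabilities in (S1)--(S4) change by less than $\eta_f/2$. The proof of Proposition~\ref{prop:extinction} uses nothing else about the flow.
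\end{remark}

\section{Planar flows and proof of Theorem~\ref{thm:plane}}\label{sec4}

A time-dependent flow can rearrange the solution almost instantaneously. We first state this fact in the form needed here and in Section~\ref{sec5}, and then use it to construct a planar sorting flow.

\subsection{Fast rearrangements}

Fix a period $L>0$. We call the following maps of $\R^N$ \emph{elementary}:
\begin{itemize}
\item[(a)] the shears $x\mapsto x+g(x_j)$, where $g:\R\to e_j^\perp$ is an $L$-periodic step function with zero mean;
\item[(b)] the maps which act on two coordinates only, permute by translations the cells of a square grid of $[0,L)^2$, and commute with the translations of $L\Z^2$.
\end{itemize}
The approximation of such maps by incompressible motions is classical; see \cite{BG03}. We include the short argument.

\begin{lemma}\label{lem:impulse}
Let $\Psi$ be a finite composition of elementary maps, and let $\nu,t_0,\gamma>0$. There exist $t_1\in(t_0/2,t_0)$ and a smooth divergence-free field $q$ on $[0,t_0]\times\R^N$ with the following properties. It is $L\Z^N$-periodic, has zero mean, and vanishes near $t=0$ and $t=t_0$. With $A=1$ and $X':=x+\sqrt{2\nu}B_{t_1}$,
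\[
\PP_x\big(|X^{0,t_0}-\Psi(X')|>\gamma\big)\leq\gamma\qquad\hbox{for all }x\in\R^N.
\]
If the displacements of the elementary factors of $\Psi$ do not depend on $x_1$, then neither does $q$.
\end{lemma}

\begin{proof}
Call a map \emph{attainable} if, outside a periodic set of arbitrarily small density, it agrees with the time-one map of a smooth, periodic, divergence-free, mean-zero field $Z(t,x)$ vanishing near $t=0$ and $t=1$. Since time-one maps preserve the measure, compositions of attainable maps are attainable. A shear is attainable, as one sees by mollifying $g$.

Next, consider the half-turn of a rectangle about its center, extended by the identity and repeated periodically. After an affine change of variables, the rectangle is $(-1,1)^2$. The Hamiltonian $H(y)=(y_1^{2p}+y_2^{2p})^{1/p}$ is even and homogeneous of degree two. Its orbits therefore have a common period, and the map over half a period is $y\mapsto-y$. Multiply the Hamiltonian field by $\chi(H)$, where $\chi\in C_c^\infty((0,1))$ equals $1$ on $[1/p,1-1/p]$. Letting $p\to\infty$ shows that the half-turn is attainable. The exchange of two adjacent cells is the half-turn of their union followed by the half-turn of each cell. These exchanges generate all permutations, so $\Psi$ is attainable.

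The law of $X'$ modulo $L\Z^N$ has a density which is bounded uniformly in $x$ and $t_1\geq t_0/2$. We can thus choose $Z$ so that its time-one map $\widetilde\Psi$ satisfies $\PP_x(\widetilde\Psi(X')\ne\Psi(X'))\leq\gamma/2$. With $s:=t_0-t_1$, set $q(t,x):=-s^{-1}Z(1-t/s,x)$ for $t\leq s$, and $q:=0$ for $t\geq s$. The diffusion first moves freely to $X'$. After a change of time, it then follows the field $Z$ for one unit of time, with a noise of amplitude $\sqrt{2\nu s}$. By Gronwall's inequality, $X^{0,t_0}-\widetilde\Psi(X')\to0$ in probability as $s\to0$, uniformly in $x$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:plane}}

By Proposition~\ref{prop:extinction} and \eqref{scaling}, it suffices to construct an $\eta_f$-sorting flow with zero mean for some diffusivity $\nu$. Take an integer $d\geq11/\eta_f$, let $L:=2^d$, and fix a bijection $\sigma\mapsto n_\sigma$ from $\Sigma$ to $\{0,\dots,L-1\}$. The compartments are now the strips
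\[
\Omega_\sigma:=\R\times\big([n_\sigma,n_\sigma+1)+L\Z\big).
\]
Let $G_\sigma$ consist of the points of $\Omega_\sigma$ at distance greater than $1/d$ from its boundary. Choose $\Lambda$ so large that $[v_\tau-1/\Lambda,v_\tau+1/\Lambda]\subset J_b$ whenever $\tau\in[b]$. Choose $\nu$ so small that $\PP(\sqrt{2\nu}|B_t|\geq1/d)\leq1/d$ for $t\leq1$.

Cut the plane into vertical bands of width $1/(kd^2)$, and label them cyclically by the $d^2$ pairs $(i,l)\in\{1,\dots,d\}^2$. We take the integer $k$ so large that $x+\sqrt{2\nu}B_t$ has any given label with probability at most $2/d^2$, for all $x$ and all $t\geq1/2$. Let $\sigma^i$ be the word $\sigma$ with its $i$-th letter changed, and let $\{\cdot\}$ denote the fractional part. In a band with label $(i,l)$, set
\[
\Psi_1(x_1,n_\sigma+y):=\big(x_1,\ n_{\sigma^i}+\{y+l/d\}\big),\qquad0\leq y<1,
\]
and extend this map so that it commutes with $L\Z^2$. Let $\Psi_2(x):=x-\Lambda v_\tau e_1$ for $x\in\Omega_\tau$. Both maps are elementary. Apply Lemma~\ref{lem:impulse} to $\Psi:=\Psi_2\circ\Psi_1$, with $t_0=1$ and $\gamma=1/d$, and extend the resulting field periodically in time.

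The label $(i,l)$ of $X'$ is independent of the second coordinate of $X'$. Each value of $i$, and each value of $l$, has probability at most $2/d$. Given the second coordinate of $X'$, at most five values of $l$ place $\Psi(X')$ within distance $2/d$ of the boundary of a strip. Hence $\PP_x(X\notin G)\leq11/d$ for all $x$, which is (S1).

Now let $x\in G_\sigma$. Outside an event of probability at most $2/d$, we have $|X'-x|<1/d$ and $|X-\Psi(X')|\leq1/d$. In that case $X'\in\Omega_\sigma$, and $X\in G_\tau$ implies
\[
\tau=\sigma^i\qquad\hbox{and}\qquad|D-v_\tau|\leq1/\Lambda.
\]
The second relation gives (S3). If $\sigma\notin[b]$, or if $b\in\Sigma$, then $\sigma^i\in[b]$ for at most one $i$. The first relation then gives $\PP_x(X\in G_b)\leq4/d$. This proves (S2) and (S4), and completes the proof. \qed

\section{Proof of Theorem~\ref{thm:reverse}}\label{sec5}

We first prove part (ii), by a maximum principle for sums of $N+1$ solutions. We then construct flows which average the solution over the $N+1$ vertices of a large simplex, and deduce part (i).

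\begin{proof}[Proof of Theorem~\ref{thm:reverse}~\textup{(ii)}]
Let $a_0,\dots,a_N\geq0$ have sum $1$. Since $\theta\leq1/(N+1)$,
\begin{equation}\label{simplex}
\sum_jf(a_j)\geq\sum_ja_j(1-a_j)\Big(a_j-\frac1{N+1}\Big)=\frac1{N+1}\sum_{i<j}(a_i-a_j)^2(1-a_i-a_j)\geq0.
\end{equation}
Suppose that a flow reverses the invasion, and set $z:=1-\sum_ju^j$. The half-spaces $\{x\cdot p^j\leq0\}$ cover $\R^N$, because $0$ lies in the convex hull of the $p^j$. Hence $z\leq0$ initially. At a point where $z>0$, we apply \eqref{simplex} to $(u^0+z,u^1,\dots,u^N)$ and obtain
\[
z_t+q\cdot\nabla z-\Delta z=-\sum_jf(u^j)\leq Kz.
\]
The maximum principle gives $z\leq0$ for all times. Thus $\sum_ju^j(t,t\bar v)\geq1$, which contradicts Definition~\ref{def:reverse}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reverse}~\textup{(i)}]
We shall use the following consequence of Lemma~\ref{lem:comparison}. If $u(s,\cdot)\leq a$ in the ball of center $x$ and radius $\rho$, then
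\begin{equation}\label{locality}
u(t,x)\leq\Phi_{t-s}(a)+\omega(\rho),
\end{equation}
where $\omega(\rho)\to0$ as $\rho\to\infty$. The function $\omega$ depends only on $N$, $K$, and upper bounds for $t-s$ and for $|q|$ on $[s,t]$.

Let $\mathbf e:=(1,\dots,1)$, and define
\[
w^0:=-\mathbf e,\quad p^0:=\mathbf e,\qquad w^j:=e_j,\quad p^j:=\mathbf e-(N+1)e_j\quad(1\leq j\leq N).
\]
Then $\sum_jw^j=\sum_jp^j=0$, and $w^i\cdot p^j=1$ whenever $i\ne j$. Write $H^j(a):=\{x\cdot p^j>a\}$. Fix $\kappa>0$ and $0<t_0<T$ such that
\[
\theta':=\frac1{N+1}+6\kappa<\theta,\qquad t_0\|f\|_{L^\infty}\leq\kappa,\qquad\Phi_{T-t_0}(\theta')\leq\frac\kappa4.
\]

\medskip\noindent
{\it Step 1. One period.}
We construct a mean-zero flow $Q$, of period $T$ in time, such that for all $j$ and all $a\in\R$,
\begin{equation}\label{one-period}
u(0,\cdot)\leq3\kappa\ \hbox{ on }H^j(a)\quad\Longrightarrow\quad u(T,\cdot)\leq\kappa/2\ \hbox{ on }H^j(a-1).
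\end{equation}
For $s\in\R$, let $\iota(s):=\lfloor(N+1)\{s/L\}\rfloor\in\{0,\dots,N\}$. Choose $L\leq1$ so small that, for any Gaussian variable of variance at least $t_0$, each value of $\iota$ has probability at most $1/(N+1)+\kappa$. For $\ell>0$, consider the shears
\[
\Psi_1(x):=x+\ell\big(w^{\iota(x_N)}-w_N^{\iota(x_N)}e_N\big),\qquad\Psi_3(x):=x+\ell\,w_N^{\iota(x_{N-1})}e_N.
\]
Let $\Psi_2$ be the elementary map in the coordinates $(x_{N-1},x_N)$ which transposes the indices of the cells of the $(N+1)\times(N+1)$ grid. The map $\Psi_1$ preserves $x_N$, and $\Psi_2$ exchanges the values of $\iota(x_{N-1})$ and $\iota(x_N)$. Hence $\Psi:=\Psi_3\circ\Psi_2\circ\Psi_1$ satisfies
\[
|\Psi(x)-x-\ell w^{\iota(x_N)}|\leq2.
\]
On $[0,t_0]$, let $Q$ be the field of Lemma~\ref{lem:impulse}, with $\nu=1$ and $\gamma=\kappa/2$. Set $Q:=0$ on $[t_0,T]$, and extend $Q$ periodically. If $N\geq3$, then $Q$ does not depend on $x_1$.

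There is a constant $C_0$, independent of $\ell$, such that $|X^{0,t_0}-x-\ell w^{\iota(X'_N)}|\leq C_0$ with probability at least $1-\kappa$. Let $x\in H^j(a-\ell+C_0|p^j|)$. On this event, $X^{0,t_0}\in H^j(a)$ unless $\iota(X'_N)=j$. Under the hypothesis of \eqref{one-period}, Duhamel's formula therefore gives
\[
u(t_0,x)\leq\EE_x\,u(0,X^{0,t_0})+\kappa\leq4\kappa+\PP_x\big(X^{0,t_0}\notin H^j(a)\big)\leq\theta'.
\]
Since $Q=0$ on $[t_0,T]$, estimate \eqref{locality} yields $u(T,\cdot)\leq\kappa/2$ on $H^j(a-\ell+C_1)$, with $C_1$ independent of $\ell$. We fix $\ell:=C_1+1$, and \eqref{one-period} follows.

\medskip\noindent
{\it Step 2. Arbitrary initial times.}
We claim that there is $T_1>0$ such that, for all $j$ and all $s,a\in\R$,
\begin{equation}\label{any-phase}
u(s,\cdot)\leq2\kappa\ \hbox{ on }H^j(a)\quad\Longrightarrow\quad u(s+T_1,\cdot)\leq\kappa\ \hbox{ on }H^j(a-1).
\end{equation}
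Let $T_1=mT$, with $m\geq2$. By \eqref{locality}, there is $C_2>0$ such that $u\leq3\kappa$ on $H^j(a+C_2)$ at the first multiple of $T$ after $s$. We apply \eqref{one-period} during the next $m-1$ periods, and \eqref{locality} during the remaining time. After increasing $C_2$ if necessary, we find $u(s+T_1,\cdot)\leq\kappa$ on $H^j(a+2C_2-m+1)$. Since $C_2$ does not depend on $m$, the claim follows for $m\geq2C_2+2$.

\medskip\noindent
{\it Step 3. Reversal.}
Consider any bounded drift for which \eqref{any-phase} holds with $2\kappa$ in place of $\kappa$ in the conclusion. By iteration, $u^j(mT_1,\cdot)\leq2\kappa$ on $H^j(-m)$ for all $m\geq0$. Fix $T_2>0$. For large $t$, choose $m$ with $T_2\leq t-mT_1<T_2+T_1$. The distance from $\{x\cdot p^j\geq-t/(2T_1)\}$ to the complement of $H^j(-m)$ tends to infinity with $t$. Hence, by \eqref{locality},
\[
\limsup_{t\to+\infty}\ \sup\big\{u^j(t,x):x\cdot p^j\geq-t/(2T_1)\big\}\leq\Phi_{T_2}(2\kappa).
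\]
The right-hand side tends to zero as $T_2\to\infty$. In particular, $Q$ reverses the invasion with $\bar v=0$.

\medskip\noindent
{\it Step 4. A steady flow for $N\geq3$.}
Write $x=(x_1,y)$ and $Q=Q(t,y)$. Since $Q$ has zero mean, there is a smooth periodic solution $\zeta(t,y)$ of $-\Delta_y\zeta=\partial_tQ\cdot e_1$. For large $V$ with $VT\in L\Z$, set
\[
Q_V:=Q+V^{-1}(0,\nabla_y\zeta),\qquad q(x):=Ve_1+Q_V(x_1/V,y).
\]
Then $q$ is smooth, periodic and divergence free, and its mean is $Ve_1$. If $u$ solves \eqref{model} with this flow and $A=1$, then $\tilde u(t,x):=u(t,x+Vte_1)$ solves the same equation with drift $Q_V(t+x_1/V,y)$. This drift is bounded independently of $V$.

Fix a time $s$ and a point $x^*$. Let $\hat u$ be the solution with drift $Q(t+x_1^*/V,y)$ which equals $\tilde u$ at time $s$. This drift is a time translate of $Q$, so \eqref{any-phase} applies to $\hat u$. The two drifts differ by at most $C(1+|x-x^*|)/V$. Standard parabolic estimates give $|\nabla\hat u(t,\cdot)|\leq C(t-s)^{-1/2}$ for $s<t\leq s+T_1$. Duhamel's formula for $\tilde u-\hat u$ then yields
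\[
|\tilde u-\hat u|(s+T_1,x^*)\leq\frac{Ce^{KT_1}}V\int_s^{s+T_1}\frac{\EE_{x^*}\big(1+|X^{t,s+T_1}-x^*|\big)}{(t-s)^{1/2}}\,dt\leq\frac{C'}V,
\]
where $C'$ does not depend on $V$, $s$, $x^*$ or the solution. For $V\geq C'/\kappa$, the function $\tilde u$ thus satisfies \eqref{any-phase} with $2\kappa$ in the conclusion. By Step~3, the steady flow $q$ reverses the invasion with $\bar v=Ve_1$.
\end{proof}

\end{document}
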